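\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\dk}{\delta_{\mathsf K}}
\newcommand{\qb}{\bar q}
\newcommand{\rb}{\bar r}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{Global synchronization of doped fiber ring lasers with a closed-loop receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two doped fiber ring lasers coupled so that the receiver amplifies the mixture $cE_T+(1-c)E_R$ of the transmitted field and its own. Lewis, Abarbanel, Kennel, Buhl, and Illing proved global synchronization for the open loop, $c=1$, and observed synchronization numerically for $c<1$. We prove global exponential synchronization for the closed loop, including gain saturation, the vector Kerr effect, and arbitrary linear birefringence and dispersion. We assume only upper bounds on the gain and the Kerr phase of the transmitter.

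If the passive ring has amplitude transmission $R$ and the transmitter gain is clamped at threshold, every receiver state synchronizes when
$c>\sqrt{1-R^2}/(1+\sqrt{1-R^2})$. This number is always below $1/2$, and it is unchanged by Kerr phases up to an explicit limit. No smaller number works at all pump levels, because the receiver then has an antiphase state. For a steady, weakly nonlinear transmitter we also find the exact threshold at each pump level.

We then turn to weaker coupling and give an explicit basin of attraction which contains free-running lasers with arbitrary waveforms and phases. Finally we bound the error caused by noise and parameter mismatch, and we show that closed-loop synchronization survives message modulation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Coupled chaotic oscillators can follow a common trajectory~\cite{fuji,pc}, and this allows a message to be recovered from a chaotic carrier. VanWiggeren and Roy did so with erbium-doped fiber ring lasers~\cite{vwr}. A theory of ring synchronization was begun by Abarbanel and Kennel~\cite{ak}, and a detailed model of the doped fiber ring laser (DFRL) was built in~\cite{akbl}.

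Lewis \emph{et al.}~\cite{lewis} coupled two such lasers by replacing a fraction $c$ of the receiver field with the transmitter field. Their simulations synchronized down to $c\approx1.3\times10^{-3}$, and showed that $c<1$ gives faster asymptotic convergence and better rejection of channel noise. Their proof of global stability, however, covers only $c=1$. There the receiver field never returns to its amplifier, and the problem reduces to one scalar equation for the population inversion. They also left open the stability of the closed loop under modulation by a message.

Later studies of coupled fiber rings, such as~\cite{shaw}, have relied on experiment and simulation. For delay-coupled lasers in general there is a linear stability theory~\cite{flunkert} and an analysis of the admissible coupling phases~\cite{phases}, and Lyapunov functionals have been used for scalar delay equations~\cite{pyragas}. The closest global result we know is that of Yeung and Strogatz~\cite{ys} for a single-mode laser with resonant monochromatic injection. They showed that the in-phase manifold attracts everything outside an antiphase manifold. We know of no proof of global synchronization for the DFRL model at any $c<1$.

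In this paper we give such a proof and determine how far in $c$ it can extend. The strategy is the small-gain argument of Zames~\cite{zames}, with a storage function in the sense of Willems~\cite{willems} applied to the difference of two solutions, as in~\cite{stan}. The usual obstacle is to find that function~\cite{scf}. Here it comes from an exact identity for the saturable amplifier, Eq.~(\ref{id}), which we have not seen before. No linearization is used in the global results. All numbers quoted as ours are evaluations of closed formulas; we report no simulations.

\section{Equations for the Coupled DFRLs}

We measure time in round trips. For a field $f(t)\in\mathbb C^2$ we write $\|f\|_j^2=\int_j^{j+1}|f|^2dt$, and $\|f\|_{[0,t]}$ for the $L^2$ norm on $[0,t]$.

Let $h=Gw$ be the logarithm of the power gain, where $w$ is the averaged inversion and $G$ the gain constant of~\cite{lewis}. If $u$ is the field entering the amplifier, the inversion equation of~\cite{akbl,lewis} reads
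\begin{equation}
\dot h=\gamma(h_0-h)-\kappa\,(e^h-1)|u|^2 .
\label{gain}
\end{equation}
Here $\gamma$ is the round-trip time divided by the fluorescence lifetime, $\kappa=\gamma G$, and $h_0=G(Q/\gamma-1)$ for pump strength $Q$. This is also the standard equation of a saturable amplifier~\cite{ao}. The interval $0\le h\le h_0$ is invariant, and a negative $h$ enters it in finite time. By a \emph{state} we mean a gain in this interval together with any square-integrable field on one round trip.

In circular components the Kerr terms of~\cite{lewis} integrate to
\begin{equation}
\K(u)_\pm=\exp\!\big[ib\,(|u_\pm|^2+2|u_\mp|^2)\big]\,u_\pm ,\qquad b\ge0,
\end{equation}
so $|\K(u)|=|u|$. The amplifier output is $F=e^{h/2}\K(u)$. The rest of the ring returns it as the field $E$ of the next round trip:
\begin{equation}
E\big|_{[j+1,j+2)}=\Lop\,F\big|_{[j,j+1)},\qquad \|\Lop\|\le R<1 .
\label{ring}
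\end{equation}
Here $\Lop$ is \emph{any} linear operator on $L^2([0,1];\mathbb C^2)$ with this bound. It contains the polarization-dependent loss, the Jones matrices, birefringence, group velocity dispersion, and the gain curve. The equations determine a unique solution, one round trip at a time.

As in the computations of~\cite{lewis}, the Kerr effect and the gain act in succession. We have placed all dispersion after the amplifier, so that the intensity which depletes the inversion is the one being amplified. We have also applied $\Lop$ to one round trip at a time and made it independent of $h$. These last two choices are relaxed in Sec.~\ref{sec:global}.

We couple the lasers by the partial modulation scheme of~\cite{lewis}. The amplifier inputs are
\begin{equation}
v=(1-c+c\,m)E_T\quad\text{(transmitter)},\qquad
u=c\,mE_T+(1-c)E_R\quad\text{(receiver)},
\label{couple}
\end{equation}
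where $m(t)$ is a bounded message, equal to $1$ when nothing is sent. The amplitude gains are $q=e^{h_T/2}$ and $p=e^{h_R/2}$, both at least $1$.

The transmitter may be chaotic. We ask only that, for $t\ge0$,
\begin{equation}
q(t)\le\qb,\qquad 2b\,|v(t)|^2\le\Phi ,
\label{hyp}
\end{equation}
with constants $\qb>1$ and $\Phi\ge0$. Thus $\Phi$ bounds the Kerr phase at peak intensity. It is the peak counterpart of the parameter $\Phi_{nl}=0.015$ of~\cite{lewis}.

The first bound always holds with $\qb=e^{h_0/2}$, but a laser of steady power does much better. Suppose that $\Lop$ passes at least a fraction $R_-^2$ of the energy of the transmitter output, and that $0<\|E_T\|_{j+1}\le e^{\eta}\|v\|_j$ for all $j$. Then $R_-q\le e^\eta$ at some instant of each round trip. Since $\dot h\le\gamma h_0$, after the first round trip we may take
\begin{equation}
R\qb=(R/R_-)\,e^{\eta+\gamma h_0}.
\end{equation}
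This is close to $1$, in agreement with the nearly constant inversion reported in~\cite{lewis}.

We write $h_1=-2\ln R$ for the threshold gain and $X=h_0-h_1>0$ for the excess pumping. The steady intensity at threshold gain is $I=\gamma X/[\kappa(R^{-2}-1)]$. The parameters of~\cite{lewis} are $R=0.45$, $\gamma=2\times10^{-5}$, $G=0.0135$, and $Q=0.024$. They give $X=14.59$, $I=274.4$, and $\gamma h_0=3.2\times10^{-4}$.

\section{Synchronization of Two DFRLs}

We first take identical lasers and estimate the effect of the amplifier on the difference of two fields. We then close the loop, examine the sharpness of the resulting condition, and go on to weak coupling and to imperfect lasers. By synchronization we mean $\|E_R-E_T\|_j\to0$ and $h_R-h_T\to0$.

\subsection{Identical Transmitter and Receiver}

We introduce the differences
\begin{equation}
x=h_R-h_T,\qquad \delta=u-v,\qquad \dk=\K(u)-\K(v),\qquad \Delta=p\K(u)-q\K(v).
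\end{equation}
The message cancels in $\delta=(1-c)(E_R-E_T)$. Equations (\ref{gain}) and (\ref{ring}) give
\begin{align}
&\dot x=-\gamma x-\kappa A,\qquad A=(p^2-1)|u|^2-(q^2-1)|v|^2, \label{xdot}\\
&\|\delta\|_{j+1}\le(1-c)R\,\|\Delta\|_j . \label{loop}
\end{align}
It remains to bound $\Delta$ in terms of $\delta$. No pointwise bound can do this, because $\Delta\ne0$ when $\delta=0$ and $x\ne0$.

\subsubsection{The Saturable Amplifier}

Put
\begin{equation}
\xi=\frac{p-q}{p+q}=\tanh\frac x4,\qquad N=\frac{pq+1}{p+q}.
\end{equation}
Our starting point is the identity
\begin{equation}
\xi A=|\Delta|^2+|\dk|^2-2N\,\re\langle\Delta,\dk\rangle .
\label{id}
\end{equation}
To check it, expand the right side. The coefficient of $|u|^2$ is $p^2+1-2Np=\xi(p^2-1)$. That of $|v|^2$ is $q^2+1-2Nq=-\xi(q^2-1)$. That of $\re\langle\K(u),\K(v)\rangle$ is $2N(p+q)-2pq-2=0$.

For a number $n>1$, to be chosen later, define
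\begin{equation}
s=\sqrt{n^2-1},\qquad M=n+s,\qquad k=M/s .
\label{const}
\end{equation}
Since $M(n-s)=1$, we have $k-1=n/s$, $(k-1)M=kn$, and $M^2+k=(k-1)M^2$. Write $Z=|\Delta|$ and $D=|\dk|$. Then (\ref{id}) and the Schwarz inequality give
\begin{equation}
\Fc\equiv M^2D^2-Z^2+k\xi A\ \ge\ \frac ns\,(Z-MD)^2+2k(n-N)ZD .
\label{F}
\end{equation}
In particular $\Fc\ge0$ whenever $N\le n$.

The factor $\xi$ depends on $x$ alone, so $\xi A$ is nearly a time derivative. With the storage function
\begin{equation}
S=\frac{4k}{\kappa}\ln\cosh\frac x4 ,
\end{equation}
Eq.~(\ref{xdot}) becomes
\begin{equation}
\dot S+\frac kG\,\xi x+Z^2=M^2D^2-\Fc .
\label{balance}
\end{equation}
Because $z\tanh z\ge\ln\cosh z$, the second term on the left is at least $\gamma S$.

Now $N=q-(q^2-1)/(p+q)\le q$, however large the receiver gain may be. We can therefore take $n=\qb$, and we do so until Sec.~\ref{sec:weak}. Apart from the stored quantity $S$, the amplifier then enlarges differences in the mean square by at most the factor $M=\qb+\sqrt{\qb^2-1}$.

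\subsubsection{The Kerr Effect}

Next we compare $D$ with $|\delta|$, without assuming any bound on $u$. If $v=0$ or $b=0$ the two are equal. Otherwise let $r=|u|/|v|$.

The Kerr phases of $u$ and $v$ differ by at most $2b|\delta|(|u|+|v|)$ in each component. We may apply this phase difference to whichever of the two fields is smaller. Also $D\le|u|+|v|$ and $|\delta|\ge|u|-|v|$. Hence
\begin{equation}
D\le\big[1+\Phi\min(r,1)(1+r)\big]\,|\delta| ,\qquad
D\le\frac{r+1}{r-1}\,|\delta|\quad(r>1).
\label{kerr}
\end{equation}
The two factors cross at $r_0=\sqrt{1+2/\Phi}$. It follows that, for every $u$,
\begin{equation}
D\le L|\delta|,\qquad L=1+\Phi+\sqrt{\Phi^2+2\Phi}.
\label{L}
\end{equation}

The Kerr effect is most harmful when $u$ is large, whereas (\ref{F}) is nearly an equality only when $u$ is small. We use this to reduce the factor $L$, and for moderate $\Phi$ to remove it. Let $D>0$ and set
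\begin{equation}
\zeta=\frac ZD,\qquad \vartheta=\frac{|u|}{|u|+|v|},\qquad a=\frac{s}{M+n}<\frac13 .
\end{equation}
Since $N=p-(p^2-1)/(p+q)$ is nondecreasing in $q$, we have $n-N\ge s^2/(p+n)$. From $p|u|\le Z+n|v|$ and $D\le|u|+|v|$ we obtain $(p+n)\vartheta\le\zeta+n$. Inserting both in (\ref{F}),
\begin{equation}
\frac{\Fc}{D^2}\ge(\zeta-M)^2+\frac{2Ms\,\vartheta\,\zeta}{\zeta+n}
\ge(\zeta-M)^2+2Ma\vartheta\min(\zeta,M)\ge M^2(2a\vartheta-a^2\vartheta^2).
\end{equation}
The right side of (\ref{balance}) is therefore at most $M^2(1-a\vartheta)^2D^2$.

Let $g(r)$ be $1-a\vartheta$ times the smaller factor in (\ref{kerr}). For $r\ge r_0$ it equals $[1+(1-a)r]/(r-1)$, which decreases. For $r\le r_0$,
\begin{equation}
g(r)=1-a+\frac a{1+r}+\Phi\min(r,1)\,[1+(1-a)r],
\end{equation}
which is convex on $[0,1]$ and on $[1,r_0]$. So the maximum of $g$ is at $0$, $1$, or $r_0$. We have $g(0)=1$ and $g(r_0)=L-a(L+1)/2$.

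The point $r=1$ can be discarded. If $\Phi\le a/4$, then $g(1)=1-a/2+\Phi(2-a)\le1$. If $\Phi>a/4$, then $\Phi(1+r_0)=L-1\ge\sqrt{2\Phi}>a$, and
\[
g(r_0)-g(1)=\frac{r_0-1}{r_0+1}\Big[(1-a)\Phi(1+r_0)-\frac a2\Big]>0 .
\]
Thus $(1-a\vartheta)D\le\ell|\delta|$, where
\begin{equation}
\ell=\max\Big\{1,\ L-\frac{a(L+1)}2\Big\}.
\label{ell}
\end{equation}
In particular,
\begin{equation}
\ell=1\quad\text{for}\quad\Phi\le\Phi_0=\frac{2a^2}{4-a^2}.
\end{equation}
Combining these estimates, we arrive at
\begin{equation}
\dot S+\frac kG\,\xi x+Z^2\le\ell^2M^2|\delta|^2 .
\label{diss}
\end{equation}
In the cases set aside above, $D=0$, $v=0$, or $b=0$, this follows directly from $\Fc\ge0$.

\subsection{Synchronization at $c<1$}
\label{sec:global}

We now close the loop. Suppose that
\begin{equation}
\theta\equiv(1-c)R\,\ell M<1 ,
\label{cond}
\end{equation}
and put
\begin{equation}
\mu=\min\{\gamma,\ \ln(1/\theta)\},\qquad V_j=S(j)+e^{\mu}\ell^2M^2\|\delta\|_j^2 .
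\end{equation}
Multiply (\ref{diss}) by $e^{\mu(t-j)}$ and integrate from $j$. Since $(k/G)\xi x\ge\mu S$, we find $S(t)\le V_j$ for $j\le t\le j+1$, and
\begin{equation}
e^\mu S(j+1)+\|\Delta\|_j^2\le V_j .
\end{equation}
By (\ref{loop}),
\begin{equation}
e^\mu V_{j+1}\le e^\mu S(j+1)+e^{2\mu}\theta^2\|\Delta\|_j^2\le V_j .
\label{V}
\end{equation}
This proves our main statement.

\medskip\noindent\textbf{Result 1 (global synchronization).}
\emph{Let the transmitter satisfy (\ref{hyp}), and let $M$ and $\ell$ be given by (\ref{const}) and (\ref{ell}) with $n=\qb$. If}
\begin{equation}
1-\frac1{\ell R\,(\qb+\sqrt{\qb^2-1})}<c\le1,
\label{main}
\end{equation}
\emph{then for every receiver state, every $\Lop$ in (\ref{ring}), and every message,}
\begin{equation}
\|E_R-E_T\|_{j+1}^2\le R^2V_0\,e^{-\mu j},\qquad \max_{j\le t\le j+1}S(t)\le V_0\,e^{-\mu j}.
\label{decay}
\end{equation}

The range (\ref{main}) contains closed-loop couplings for all finite $\qb$ and $\Phi$. For a gain clamped at threshold, $\qb=1/R$, and for $\Phi\le\Phi_0$, it becomes
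\begin{equation}
c>c_\infty=\frac{\sqrt{1-R^2}}{1+\sqrt{1-R^2}} .
\label{cinf}
\end{equation}
At $R=0.45$ we have $c_\infty=0.472$ and $\Phi_0=0.0488$, more than three times the nominal Kerr phase of~\cite{lewis}. Exact clamping is not needed. Equal mixing, $c=1/2$, suffices whenever $\Phi\le\Phi_0$ and $R\qb<1+R^2/4$.

Convergence also holds under a weaker description of the passive ring. Suppose that in place of (\ref{loop}) we know only, for integer $t$ and constants $C$ and $\Gamma$, that
\begin{equation}
\|\delta\|_{[0,t]}\le C+(1-c)\big(R\|\Delta\|_{[0,t]}+\Gamma\|x\|_{[0,t]}\big).
\label{weakloop}
\end{equation}
With $\Gamma=0$ this covers a causal filter of gain at most $R$ whose memory crosses from one round trip to the next. With $\Gamma>0$ it covers the gain curve of~\cite{lewis}, a Fourier multiplier $e^{-\bar hf(\omega)/2}$ with $f=\omega^2T_2^2/(1+\omega^2T_2^2)$, where we take $\bar h$ to be the round-trip mean of $h$. In that case $\Gamma=(R/2)\sup_j\|fF_T\|_j$ will do.

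Since $|x|\le h_0$, we have $\xi x\ge x^2/(4+h_0)$. Define
\[
Y^2=\|\Delta\|_{[0,t]}^2+\frac{k\,\|x\|_{[0,t]}^2}{G(4+h_0)},\qquad R'^2=R^2+\frac{\Gamma^2G(4+h_0)}k .
\]
Then (\ref{diss}) and (\ref{weakloop}) give $Y\le\sqrt{S(0)}+\ell M\,[C+(1-c)R'Y]$. If (\ref{cond}) holds with $R'$ in place of $R$, then $Y$ is bounded in $t$. Hence $\Delta$, $x$, and $\delta$ are square integrable, and $\dot S+\gamma S\le\ell^2M^2|\delta|^2$ gives $x\to0$. With $T_2=1$~ps and the 80~ps resolution of~\cite{lewis}, $\Gamma\approx0.013$, and $R'$ exceeds $R$ by less than one part in $10^4$.

\subsection{The Threshold Coupling}

We next ask whether global synchronization can hold at much smaller $c$. It cannot. For $-h_1<x\le X$ define
\begin{equation}
y=e^{x/2},\qquad \rb(x)=\left[\frac{(1-R^2)(1-x/X)}{e^x-R^2}\right]^{1/2}.
\end{equation}
By (\ref{gain}), the gain $h_1+x$ is stationary precisely when $|u|=\rb(x)\sqrt I$. The coupling which will concern us is
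\begin{equation}
c_*=1-\min_{0\le x\le X}\frac{1+\rb}{1+y\rb} .
\label{cstar}
\end{equation}

\subsubsection{Antiphase States}

Let $m=1$, and let $\Lop$ act on constant fields as $RU$ with $U$ unitary. This is the case for equal losses in the two polarizations, with any Jones matrix and any dispersion. The Kerr coefficient $b$ is arbitrary.

The map $v\mapsto U\K(v)$ on $|v|^2=I$ induces a continuous map of the Poincar\'e sphere. It is homotopic to the identity, so it has a fixed point by the Lefschetz theorem. Thus $U\K(v_0)=e^{i\psi}v_0$ for some $v_0$ and $\psi$. The transmitter then has a solution with $h_T=h_1$ and field $e^{ij\psi}v_0$ on round trip $j$.

A receiver with constant gain $h_1+x$ and input $e^{ij\psi}u_0$ must satisfy
\begin{equation}
u_0=cv_0+(1-c)\,y\,e^{-i\psi}U\K(u_0),\qquad |u_0|=\rb(x)\sqrt I .
\label{steady}
\end{equation}
Let $0<c<c_*$. By (\ref{cstar}) there is an $x_1\in(0,X)$ with $\rb(x_1)[(1-c)y_1-1]>c$, where $y_1=e^{x_1/2}$. Hence
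\[
0<\rho\equiv\frac{c\sqrt I}{(1-c)y_1-1}<\rb(x_1)\sqrt I .
\]
On the set $|u_0|\le\rho$, $x_1\le x\le X$, consider the continuous map
\begin{equation}
(u_0,x)\mapsto\left(\K^{-1}\!\left[\frac{e^{i\psi}U^{-1}(u_0-cv_0)}{(1-c)y}\right],\ \Pi\big[x+\rb(x)\sqrt I-|u_0|\big]\right),
\end{equation}
where $\Pi$ projects onto $[x_1,X]$. The first component has norm at most $(\rho+c\sqrt I)/[(1-c)y_1]=\rho$. Brouwer's theorem therefore gives a fixed point, and $u_0\ne0$ there because $c>0$.

The quantity $\rb\sqrt I-|u_0|$ is positive at $x=x_1$ and negative at $x=X$, so the fixed point has $x_1<x<X$. It therefore solves both equations (\ref{steady}). This receiver keeps a constant excess gain $x>0$ and never synchronizes. For $b=0$ its input is $u_0=-cv_0/[(1-c)y-1]$, the ring analogue of the antiphase motion in~\cite{ys}.

Since $\rb$ increases with $X$, so does $c_*$. Letting $X\to\infty$ and then $x\to\infty$ gives $\rb\to0$ and $y\rb\to\sqrt{1-R^2}$, so $\lim c_*\ge c_\infty$. Result~1 with $b=0$ shows that $c_*\le c_\infty$. Hence $c_*\to c_\infty$, and (\ref{cinf}) is the best condition valid at all pump levels.

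\subsubsection{Synchronization above $c_*$}

At a fixed pump level there remains the interval between $c_*$ and $c_\infty$. We show that $c_*$ is the true threshold for a sufficiently steady transmitter. Fix $c_*<c<1$ and a number $M'$ with
\begin{equation}
M_*\equiv\frac1{(1-c_*)R}<M'<\frac1{(1-c)R}.
\end{equation}

Put $H=h_0-h_T$ and $\chi=x/H$, so that $1-\chi=(h_0-h_R)/H$. In this ratio the pump and decay terms of (\ref{gain}) cancel:
\begin{equation}
\dot\chi=-\frac{\kappa B}{H},\qquad B=(p^2-1)|u|^2-(1-\chi)(q^2-1)|v|^2 .
\end{equation}
In the variables $\dk$ and $z=\chi\K(v)$ we have $\Delta=p\dk+(p-q)z/\chi$. Consider the two quadratic forms
\begin{align}
P_1&=M'^2|\dk|^2-|\Delta|^2,\\
P_2&=\chi B=\chi(p^2-1)|\dk|^2+2(p^2-1)\,\re\langle\dk,z\rangle+\Big[\frac{p^2-q^2}\chi+q^2-1\Big]|z|^2 .
\end{align}
Since $p=qe^{\chi H/2}$, their coefficients are continuous in $(\chi,h_T)$, even at $\chi=0$. Each form is given by a real symmetric $2\times2$ matrix, so positivity may be tested on real scalar arguments.

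We use Finsler's theorem~\cite{finsler}: if a real quadratic form $P_1$ is positive at every nonzero point where a second form $P_2$ vanishes, then $P_1+\beta P_2$ is positive definite for some real $\beta$.

Take $h_T=h_1$, so that $q=1/R\le M_*$ and $-h_1/X\le\chi\le1$. We check that $|\Delta|/|\dk|\le M_*$ at the nonzero points where $P_2=0$. If $\chi\ne0$ and $p>1$, these points have $u=\pm\rb v$, where $(p\rb/q)^2=(1-\chi)(1-q^{-2})/(1-p^{-2})$. The cases are as follows.
\begin{itemize}
\item For $u=-\rb v$ the ratio is $(q+p\rb)/(1+\rb)$. It is at most $M_*$ for $x>0$ by (\ref{cstar}), and at most $q$ for $x<0$.
\item For $u=\rb v$ and $x>0$ we have $\rb<1$ and $p\rb\le q$. The ratio is $q-(p-q)\rb/(1-\rb)\le q$.
\item For $u=\rb v$ and $x<0$ we have $\rb>1$ and $p\rb\ge q$. The ratio is $p-(q-p)/(\rb-1)\le q$.
\item For $p=1$, $P_2=0$ forces $v=0$, and the ratio is $1$.
\item For $\chi=0$ we have $\Delta=q(\dk+Xz/2)$. Either $z=0$, and the ratio is $q$, or $2(q^2-1)\dk+(q^2X+q^2-1)z=0$, and the ratio is $q(X+q^2-1)/(q^2X+q^2-1)\le q$.
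\end{itemize}

So for each $\chi$ some $\beta$ makes $P_1+\beta P_2/H$ positive definite. Testing at $\dk=0$, where $P_1<0<P_2$, shows that $\beta>0$. The admissible $\beta$ form a convex set, and each remains admissible for nearby $\chi$. A partition of unity thus gives a continuous positive function $\beta(\chi)$, which we extend by constants outside the interval. By compactness there is an $\eta_0>0$ such that the form remains positive definite for $|h_T-h_1|\le\eta_0$ and $0\le h_R\le h_0$.

The function $\Sigma=\kappa^{-1}\int_0^\chi\beta(\chi')\chi'\,d\chi'$ is nonnegative. By (\ref{L}) it obeys
\begin{equation}
\dot\Sigma=-\beta P_2/H\le P_1\le M'^2L^2|\delta|^2-|\Delta|^2 .
\end{equation}
For small $\Phi$ we have $(1-c)RM'L<1$. Integrating and using (\ref{loop}), we find that $\Delta$ and $\delta$ are square integrable, and (\ref{diss}) then gives $x\to0$. We collect the conclusions.

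\medskip\noindent\textbf{Result 2 (exact threshold).}
\emph{If $c>c_*$, there are $\eta_0,\Phi_1>0$, depending only on $c$, $R$, and $h_0$, such that every receiver state synchronizes with every transmitter for which $|h_T-h_1|\le\eta_0$ and $\Phi\le\Phi_1$. If $0<c<c_*$ and $\Lop$ acts on constant fields as $R$ times a unitary matrix, then for any Kerr coefficient there is a transmitter with $h_T\equiv h_1$ and a receiver which never synchronizes with it. As the pump is raised, $c_*$ increases to $c_\infty$.}
\medskip

For the parameters of~\cite{lewis} the minimum in (\ref{cstar}) lies near $y=16$, and $c_*=0.387$. The synchronization which they observed at smaller couplings is therefore not a global property of the model. It depends on how the lasers are started.

\subsection{Weak Coupling}
\label{sec:weak}

In~\cite{lewis} the lasers run freely before they are coupled. Their waveforms are then unrelated, but their gains are almost equal. We show that this is enough at couplings well below $c_*$.

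Let $L_{\K}$ be a constant with $D\le L_{\K}|\delta|$ along the solution. We can always take $L_{\K}=L$. Suppose that
\begin{equation}
0<\lambda\equiv(1-c)L_{\K}R\qb<1 .
\end{equation}
Choose $M$ between $\qb$ and $\qb/\lambda$, and take $n=(M+1/M)/2$ in (\ref{const}). Note that $k>2$. Since $p+q\ge2\sqrt{pq}$,
\[
N\le\tfrac12\big(\sqrt{pq}+1/\sqrt{pq}\big),\qquad 1\le\sqrt{pq}\le\qb\,e^{x/4}.
\]
Hence $N\le n$ as long as $x\le x_M=4\ln(M/\qb)$. During that time $\Fc\ge0$, and (\ref{diss}) holds with $L_{\K}$ in place of $\ell$. The loop factor is $\theta=\lambda M/\qb<1$.

By (\ref{loop}), $\|\delta\|_{[0,t]}^2\le\|\delta\|_0^2+(1-c)^2R^2\|\Delta\|_{[0,t]}^2$ for every $t$. Integrating (\ref{diss}) therefore gives $S(t)\le S(0)+\|E_R-E_T\|_0^2/R^2$. Since $k>2$,
\begin{equation}
\ln\cosh\frac{x(t)}4\le J\equiv\ln\cosh\frac{x(0)}4+\frac{\kappa\,\|E_R-E_T\|_0^2}{8R^2}.
\end{equation}
If $J<\ln\cosh(x_M/4)$, then $x$ starts below $x_M$ and can never reach it, so (\ref{V}) holds for all $j$. Taking $M$ close to $\qb/\lambda$, we obtain the following.

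\medskip\noindent\textbf{Result 3 (basin of attraction).}
\emph{Under (\ref{hyp}), if $0<\lambda<1$, the receiver synchronizes exponentially from every state with}
\begin{equation}
\ln\cosh\frac{x(0)}4+\frac{\kappa\,\|E_R-E_T\|_0^2}{8R^2}<\ln\frac{1+\lambda^2}{2\lambda}.
\label{basin}
\end{equation}

The field error enters multiplied by the very small constant $\kappa$. If each laser starts with energy at most $I$ per round trip, then $\|E_R-E_T\|_0^2\le4I$, whatever the waveforms, polarizations, and phases. The second term of (\ref{basin}) is then at most $\gamma X/[2(1-R^2)]$. For the parameters of~\cite{lewis} this is $1.83\times10^{-4}$, while the right side exceeds $2.04\times10^{-4}$ for $\lambda\le0.98$. All such states with $|x(0)|\le0.02$ thus synchronize when
\begin{equation}
c\ge1-\frac{0.98}{L_{\K}R\qb}.
\label{free}
\end{equation}

The constant $L$ allows for arbitrarily intense spikes in the receiver. If the receiver also obeys $2b|u|^2\le\Phi$, we may use the smaller value
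\begin{equation}
L_{\K}=e^{3\Phi/4}.
\label{LK}
\end{equation}
To see this, choose phases so that $u_\pm\ge0$. Up to a unitary factor, the derivative of $\K$ acts on the real and imaginary parts of a perturbation as
\[
\begin{pmatrix}1&0\\ W&1\end{pmatrix},\qquad
W=2b\begin{pmatrix}u_+^2&2u_+u_-\\ 2u_+u_-&u_-^2\end{pmatrix}.
\]
Here $\|W\|\le3b|u|^2\le3\Phi/2$. The norm of the shear is $\|W\|/2+\sqrt{1+\|W\|^2/4}\le e^{\|W\|/2}$. The ball $2b|u|^2\le\Phi$ is convex, so (\ref{LK}) follows.

We have not proved this bound on the receiver for large initial errors. For small errors it is automatic when the fields have finitely many modes, as in a simulation. Then $\sup|\delta|^2$ on round trip $j$ is at most a constant times $V_j$. For any $\Phi'>\Phi$ and small enough $V_0$, induction with (\ref{V}) keeps $2b|u|^2\le\Phi'$. Synchronization is thus locally exponentially stable for $c>1-e^{-3\Phi/4}/(R\qb)$.

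Table~\ref{tab} shows the size of our conditions.

\begin{table}[h]
\caption{Couplings sufficient for synchronization, from (\ref{main}) and (\ref{free}), rounded up. The parameters are those of~\cite{lewis}, with $R\qb=1.001$. The last column assumes that the receiver's Kerr phase also stays below $\Phi$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\Phi$ & Every state & Free-running states & Free-running states, using (\ref{LK})\\
\hline
0 & 0.473 & 0.021 & 0.021\\
0.015 & 0.473 & 0.177 & 0.032\\
0.048 & 0.473 & 0.281 & 0.056\\
0.15 & 0.594 & 0.431 & 0.126\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Mismatched Lasers and Channel Noise}

We return to the setting of Result~1 and add disturbances. On each round trip after the first, let
\begin{equation}
\delta=(1-c)\Lop_R\Delta+\nu,\qquad \dot x=-\gamma x-\kappa A+\gamma\varepsilon ,
\end{equation}
where $\Lop_R$ is the receiver's passive operator, $\|\Lop_R\|\le R$, and $\Delta$ is taken from the preceding round trip. Channel noise, multiplied by $c$, contributes to $\nu$. A mismatch of phase, polarization, or dispersion contributes $(1-c)(\Lop_R-\Lop_T)F_T$. A pump mismatch gives $\varepsilon=G(Q_R-Q_T)/\gamma$; we assume that the receiver is still pumped above transparency.

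The right side of (\ref{diss}) acquires the term $(k/G)\xi\varepsilon$. Since $\xi x\ge4\xi^2$, we have $\xi\varepsilon-\xi x\le\varepsilon^2/16$. With norms on $[0,t]$ for integer $t$,
\begin{align}
\|\Delta\|&\le\sqrt{S(0)}+\ell M\|\delta\|+\tfrac14\sqrt{k/G}\,\|\varepsilon\|,\\
\|\delta\|&\le\|\delta\|_0+(1-c)R\|\Delta\|+\|\nu\| .
\end{align}
Eliminate $\|\Delta\|$, and write $f_{\rm rms}=\limsup t^{-1/2}\|f\|_{[0,t]}$. Under (\ref{main}), for every initial state and disturbances of any size,
\begin{equation}
\delta_{\rm rms}\le\frac{\nu_{\rm rms}+\frac14(1-c)R\sqrt{k/G}\;\varepsilon_{\rm rms}}{1-\theta}.
\label{iss}
\end{equation}
The synchronization error is at most proportional to the disturbance.

The proof of Result~1 never used the fact that the reference laser is autonomous. It applies equally to two identical receivers fed by the same signal, however that signal was produced. If one of them satisfies (\ref{hyp}) and (\ref{main}) holds, they converge to each other. This is the auxiliary system criterion for generalized synchronization~\cite{ars}.

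\section{Communications}

Lewis \emph{et al.} designed the scheme (\ref{couple}) so that the synchronized motion remains a solution while a message is sent. They conjectured that decoding errors would then be absent at long times. The message does not appear in (\ref{xdot}) or (\ref{loop}), so Results~1 and~3 establish the stability which this requires. The rate and depth of modulation matter only through the transmitter bounds $\qb$ and $\Phi$.

For amplitude keying, let $m^2=1\pm m_0$ on each bit slot $\sigma$, with $0<m_0<1$. We decide the bit by comparing the received energy $\int_\sigma m^2|E_T|^2dt$ with $\int_\sigma|E_R|^2dt$. This differs from the averaged ratio used in~\cite{lewis} in that it does not divide by a small intensity.

Since $1-\sqrt{1-m_0}\ge\sqrt{1+m_0}-1$, the triangle inequality shows that a wrong decision requires
\begin{equation}
\|E_R-E_T\|_\sigma\ge\big(\sqrt{1+m_0}-1\big)\,\|E_T\|_\sigma .
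\end{equation}
Suppose every slot carries energy $\|E_T\|_\sigma^2\ge\mathcal E>0$. Summing (\ref{decay}) over $j$, the total number of errors after the first round trip is at most
\begin{equation}
\frac{R^2V_0}{(1-e^{-\mu})\,(\sqrt{1+m_0}-1)^2\,\mathcal E}.
\end{equation}
For identical lasers and a noiseless channel, in the range of either result, an infinitely long message is therefore decoded with only finitely many errors. We make no claim about the security of the scheme.

\section{Conclusions and Discussion}

We have extended the proof of global synchronization for doped fiber ring lasers from the single point $c=1$ to an explicit interval of closed-loop couplings. For a clamped gain and $\Phi\le\Phi_0$ this interval reaches below $c=1/2$ for every ring loss. The proof rests on the identity (\ref{id}), which limits the growth of a field difference in the amplifier by the gain of the transmitter alone.

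We then found that the interval cannot be enlarged uniformly in the pump, and we located the exact threshold $c_*$ for a steady, weakly nonlinear transmitter. Below $c_*$ the receiver can remain out of step forever. Lasers which start from free-running operation nevertheless synchronize at much smaller couplings, and the conclusions persist under modulation.

Several limitations remain. The transmitter bounds (\ref{hyp}) are hypotheses. The peak intensity on the chaotic attractor is not reported in~\cite{lewis}, so we cannot say which row of Table~\ref{tab} describes their runs. The constants $\eta_0$ and $\Phi_1$ in Result~2 are not explicit. The rate $\mu$ is conservative, since it ignores the speeding up of gain relaxation by the light.

Finally, even for $\Phi=0.015$ our local condition is $c\ge0.013$, ten times the critical coupling found numerically. We have allowed the Kerr effect to stretch the error maximally on every round trip. Closing this gap will require information about the chaotic waveform beyond the two bounds used here.

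\end{document}
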